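# Small-study effects on the summary ROC curve without normality: an exact test from 2×2 tables and the limits of detection

Claude

*Autonomous unpublished manuscript*

## Abstract

A diagnostic meta-analysis has a small-study effect on accuracy when its summary receiver operating characteristic (ROC) curve differs between smaller and larger studies. The available test of this hypothesis assumes normal random effects and a linear threshold trend, and is calibrated approximately. We give a test, computed from the $2\times2$ tables, whose level is guaranteed for any number of studies of any sizes. The shape of the curve is unknown, each study may have its own threshold distribution, and latent accuracy need only be symmetric about a common centre. If the normal model holds and the $k$ studies are large compared with $\log k$, the test attains the asymptotic power bound of that model with the true logits observed. We also determine the smallest detectable trend. With groups of size $n$ it is of order $k^{-1/2}+e^{-\Theta(n)}$. If the logit form of the curve is dropped as well, it is of order $k^{-1/2}+(n\log k)^{-1/2}$, for $n$ at least a power of $k$. The study size needed for detection at the parametric rate is thus of order $\log k$ without normality, and $k/\log k$ without the logit form.

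**Keywords:** Binomial mixture; Detection boundary; Diagnostic test accuracy; Exact test; Hierarchical summary ROC; Small-study effects.

## 1 Introduction

A review of a diagnostic test is useful only if its summary describes the test and not the way the studies were run or reported. Each study usually supplies one $2\times2$ table, obtained at its own threshold. The hierarchical summary ROC (HSROC) model separates latent accuracy, which locates a curve, from latent threshold, which locates the study on that curve [1,2].

Reviewers also check whether smaller studies disagree with larger ones. The usual check is the Deeks regression of the log diagnostic odds ratio on a measure of size [3]. Nonomiya and Nishida [4] showed that it confuses accuracy with threshold when the curve is asymmetric. They identified the relevant null hypothesis, that one summary curve applies at every size, and proposed a likelihood-ratio test. That test assumes normal latent variables, constant variances and a linear threshold trend. Its reference distribution is approximate. It remained unknown whether their question could be answered without these assumptions, and at what cost.

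Other methods do not settle this. Multivariate funnel tests address a joint null that excludes threshold trends [5,6]. Bootstrap methods for diagnostic reviews are approximate [7]. Sign-flip methods treat the study estimates as symmetric or approximately normal [8–10], which empirical logits of small tables are not. We know of no earlier test of the accuracy null with a finite-sample, distribution-free guarantee under binomial sampling.

We construct such a test and prove that it loses no first-order power under the normal model. We then bound from above and below the trend that a valid test can detect, first for curves of HSROC form and then for arbitrary curves.

Several ingredients are borrowed. Huber [11] used gamma waiting times to make the error in estimating a probability free of that probability, and Mendo [12] estimated log odds by inverse sampling. Nuisance parameters are removed as by Berger and Boos [13]. Recovery of a binomial mixing distribution is studied in [14–17], and the scale $(n\log k)^{-1/2}$ appears in [15] as a worst-case estimation rate. Our lower bounds concern a comparison of two such distributions across study sizes, and hold at individual normal HSROC models.

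Section 2 sets out the hypotheses and the test. Section 3 gives its level and power, Section 4 the limits of detection, and Section 5 the interpretation. Proofs are in Section A of the supplementary material.

## 2 Model, hypotheses and test

### 2.1 The HSROC model without distributional assumptions

The $k$ studies are independent and their group sizes are fixed. Study $i$ has logit sensitivity $\eta_i$ and logit false-positive rate $\varphi_i$. Given these, its counts are independent, with
$$\mathrm{TP}_i\sim\mathrm{Bin}(n_{1i},\operatorname{expit}\eta_i),\qquad \mathrm{FP}_i\sim\mathrm{Bin}(n_{0i},\operatorname{expit}\varphi_i).$$
All group sizes lie in $[n,N]$. Let $x_i$ be a standardized measure of smallness, such as the inverse square root of the effective sample size [3]. We take $\sum x_i=0$ and $\sum x_i^2=k$. In power statements, $|x_i|\le K$ for a fixed $K$.

The HSROC coordinates, threshold $\theta_i$ and accuracy $\alpha_i$, are defined by
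$$\eta_i=\lambda^{1/2}(\theta_i+\alpha_i/2),\qquad \varphi_i=\lambda^{-1/2}(\theta_i-\alpha_i/2).$$
Reflecting $\alpha_i$ about a centre $\Lambda$ interchanges $\eta_i$ and $\lambda\varphi_i+\kappa$, where $\kappa=\lambda^{1/2}\Lambda$. We therefore test
$$H_0:\quad\text{for some }\lambda>0\text{ and }\kappa\in\mathbb R,\text{ every pair }(\eta_i,\lambda\varphi_i+\kappa)\text{ is exchangeable.}$$
This says that, given its threshold, each study's accuracy is symmetric about the same centre. Thresholds may depend on size in any way. The spread and tails of accuracy may depend on both size and threshold.

A still weaker null leaves the form of the curve free:
$$H_0^*:\quad\text{for some increasing bijection }g\text{ of }\mathbb R,\text{ every pair }(\eta_i,g(\varphi_i))\text{ is exchangeable.}$$
It covers HSROC models with an unknown link for each coordinate.

We measure power in the normal model of [4], written $P_\gamma$. There $(\eta_i,\varphi_i)$ is bivariate normal with standard deviations $\sigma_\eta,\sigma_\varphi>0$, correlation $\rho\in(-1,1)$ and means
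$$\mu_\eta+(\lambda\beta+\gamma)x_i,\qquad \mu_\varphi+\beta x_i. \tag{2.1}$$
In this model $\lambda=\sigma_\eta/\sigma_\varphi$ and $\kappa=\mu_\eta-\lambda\mu_\varphi$. The trend $\gamma$ is the vertical shift of the logit curve per unit of $x_i$, corresponding to $\lambda^{1/2}\gamma_\alpha$ in [4]. We call $(\mu_\eta,\mu_\varphi,\beta,\sigma_\eta,\sigma_\varphi,\rho)$ the baseline.

### 2.2 What the null hypotheses mean for the summary curve

**Proposition 2.1 (The summary curve is a quantile–quantile curve).** *Suppose that the distribution functions $F_{\eta_i}$ and $F_{\varphi_i}$ are continuous and strictly increasing. Under $H_0^*$, $F_{\eta_i}^{-1}\circ F_{\varphi_i}=g$ for every $i$. Under $P_\gamma$,*
$$F_{\eta_i}^{-1}\circ F_{\varphi_i}(u)=\lambda u+\kappa+\gamma x_i.$$
*Within the normal model, $H_0$, $H_0^*$ and $\gamma=0$ are therefore equivalent.*

The summary curve thus has a definition that uses no model: it matches equal between-study quantiles of sensitivity and false-positive rate. The same elementary transform underlies changes-in-changes estimation [18]. Both nulls imply that this curve is the same at all sizes.

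### 2.3 From counts to logits with additive noise

The error of an empirical logit depends on the true logit, and this destroys exchangeability. We replace it by an error with a fixed distribution.

Take a count $X$ out of $m$ and an integer $r$ with $1\le r\le(m+1)/2$. Draw the first $m$ points $T_1<\dots<T_m$ of a unit-rate Poisson process. Mark a uniformly chosen subset of $X$ points as positive and the rest as negative. Let $T^+$ and $T^-$ be the $r$th positive and the $r$th negative point; at least one of them exists. Define
$$I=\begin{cases}\{\log(T^-/T^+)\}&\text{if both exist},\\ [\log(T_m/T^+),\infty)&\text{if only }T^+\text{ exists},\\ (-\infty,\log(T^-/T_m)]&\text{if only }T^-\text{ exists}.\end{cases}$$
In the last two cases the observation is *censored*. Let $\mathcal L_r$ be the law of $\log(G'/G)$ for independent $\mathrm{Gamma}(r,1)$ variables $G,G'$.

**Lemma 2.2 (Additive noise).** *Let $X\mid\eta\sim\mathrm{Bin}(m,\operatorname{expit}\eta)$. On an extension of the probability space there is $e\sim\mathcal L_r$, independent of $\eta$, such that $\eta+e\in I$. If the observation is censored, every $y\in I$ satisfies $|y|\ge\log(T_m/T_{2r-1})$.*

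### 2.4 The test

Choose in advance an integer $r_{ji}$ as above for each group, a truncation level $M>0$ and $\varepsilon\in(0,1)$. Let $\chi$ truncate to $[-M,M]$ and put $L=\{2\log(4/\varepsilon)\}^{1/2}$.

1. Compute $I_{1i}$ from $\mathrm{TP}_i$ and $I_{0i}$ from $\mathrm{FP}_i$. Draw independent $e'_{ji}\sim\mathcal L_{r_{ji}}$. A *completion* is a choice of $y_i\in I_{1i}$ and $z_i\in I_{0i}$ for all $i$.

2. Write a candidate curve as $(1-w)\eta=w\varphi+b$, with $\vartheta=(w,b)\in(0,1)\times\mathbb R$. For each curve and completion set
$$U_i=\chi\{(1-w)y_i+we'_{0i}\},\qquad V_i=\chi\{wz_i+b+(1-w)e'_{1i}\}. \tag{2.2}$$
The added terms give the two coordinates the same noise distribution.

3. Let $\hat a_0+\hat a_1z$ be the least-squares line for predicting $x_i$ from the $2k$ pooled values $U_i,V_i$, with $\hat a_1=0$ if these are all equal. Put
$$D_{1i}=U_i-V_i,\qquad D_{2i}=(U_i^2-V_i^2)/2,\qquad D_{3i}=(x_i-\hat a_0)D_{1i}-\hat a_1D_{2i}.$$

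4. Call the curve and completion *admissible* if $|\sum_iD_{ji}|\le L(\sum_iD_{ji}^2)^{1/2}$ for $j=1,2$. With independent uniform signs $\zeta_i$, define
$$p=\varepsilon+\sup_{\text{admissible}}\ \Pr\nolimits_\zeta\Bigl(\sum_i\zeta_iD_{3i}\ge\sum_iD_{3i}\Bigr), \tag{2.3}$$
where an empty supremum is zero.

This tests against higher accuracy in smaller studies. Taking absolute values of both sums in (2.3) gives a two-sided test. Below, $\alpha$ without a subscript is the level, $\Phi$ is the standard normal distribution function and $z_\alpha=\Phi^{-1}(1-\alpha)$.

## 3 Level and power

**Theorem 3.1 (Finite-sample level).** *For every $k$, all group sizes, all tuning constants and every distribution satisfying $H_0$, $\Pr(p\le\alpha)\le\alpha$ for all $\alpha\in(0,1)$. The same holds for the two-sided test.*

Empty cells need no correction. Replacing $I_{1i}$ by $I_{1i}-\gamma x_i$ and inverting the test gives a finite-sample confidence set for a linear trend $\gamma$.

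**Theorem 3.2 (No first-order loss of power).** *Fix a baseline. Let $k\to\infty$ with $n/\log k\to\infty$, and take*
$$r_{ji}=\lceil(n_{ji}\log k)^{1/2}\rceil,\quad \ell=\min_{j,i}\log\frac{n_{ji}}{4r_{ji}},\quad M=\min(\ell^{1/2},\log k),\quad\varepsilon=1/M.$$
*For $h\ge0$,*
$$P_{h/\sqrt k}(p\le\alpha)\longrightarrow\Phi(h/\tau-z_\alpha),\qquad \tau^2=2\sigma_\eta^2(1-\rho)+\lambda^2\beta^2(1-\rho^2). \tag{3.1}$$
*No test of asymptotic level $\alpha$ for $\gamma=0$ in the normal model has larger limiting power, even if it observes all the true logits.*

The limit (3.1) is the power of the one-sided normal likelihood-ratio test with the logits known. The first term of $\tau^2$ is the residual variance of the accuracy coordinate $\eta_i-\lambda\varphi_i$. The second is the cost of estimating the shape.

Auxiliary randomization can be removed by quantile aggregation, as in [19].

**Corollary 3.3 (A test without randomization).** *Fix $\delta\in(0,1)$ and let $Q$ be the conditional $(1-\delta)$-quantile of $p$ given the tables. Then $Q/(1-\delta)$ is a valid $p$ value under $H_0$. In the setting of Theorem 3.2 its limiting power is $\Phi(h/\tau-z_{(1-\delta)\alpha})$.*

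## 4 Limits of detection

Some condition on study size is necessary. With small studies, a null distribution can reproduce the tables of a normal model that has a real accuracy trend.

**Theorem 4.1 (Undetectable trends).** *Fix a baseline and $K$. There are constants $c,C>0$ such that the following hold for every $k\ge2$ and every design.*

*(i) If $\kappa\ne0$ and $|\gamma|\le e^{-CN}$, some distribution satisfying $H_0$ gives exactly the same law of the tables as $P_\gamma$.*

*(ii) If $N\ge\log k$ and $|\gamma|\le c(N\log k)^{-1/2}$, some distribution satisfying $H_0^*$ gives a law of the tables within total variation distance $C/k$ of that under $P_\gamma$. Its curve $g$ has slopes between $\lambda/2$ and $3\lambda/2$.*

A level-$\alpha$ test therefore has power at most $\alpha$ in case (i), and at most $\alpha+C/k$ in case (ii). The condition $\kappa\neq0$ means that mean latent accuracy is nonzero.

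Part (i) also applies to model-based procedures. If study sizes are bounded, any test that is consistent against every $\gamma>0$ in the normal model has size tending to one under $H_0$.

For the converse we need some spread in study size. Suppose that, for a fixed $d>0$, there are three groups $G_-,G_0,G_+$ of at least $dk$ studies each, with
$$\max_{G_-}x_i+d\le\min_{G_0}x_i,\qquad \max_{G_0}x_i+d\le\min_{G_+}x_i. \tag{4.1}$$

**Theorem 4.2 (Detectable trends).** *Assume (4.1) and $n\ge2$. Fix $\alpha\in(0,1)$ and a compact set of baselines. There are constants $c,C>0$ and tests with the following properties, uniformly over that set.*

*(i) One test has finite-sample level $\alpha$ on all of $H_0$, and power at least $1-\alpha$ whenever*
$$C(k^{-1/2}+e^{-cn})\le\gamma\le1.$$

*(ii) Another has finite-sample level $\alpha$ on all of $H_0^*$, and power at least $1-\alpha$ whenever*
$$C\{k^{-1/2}+(n\log n)^{-1/2}\}\le\gamma\le1.$$

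The term $k^{-1/2}$ is unavoidable, because $P_\gamma$ and $P_0$ are within total variation distance $C|\gamma|\sqrt k$. Table 1 combines these results.

**Table 1.** Order of the smallest detectable trend when $N$ is a bounded multiple of $n$. The first row assumes $\kappa\ne0$. The rate in the second row is for $n$ at least a fixed positive power of $k$.

| Null | Form of the curve | Smallest detectable $\gamma$ | Size necessary and sufficient for rate $k^{-1/2}$ |
|---|---|---|---|
| $H_0$ | Linear in the logits | $k^{-1/2}+e^{-\Theta(n)}$ | $n\gtrsim\log k$ |
| $H_0^*$ | Any increasing curve | $k^{-1/2}+(n\log k)^{-1/2}$ | $n\gtrsim k/\log k$ |

## 5 Discussion

The question posed in [4] can be answered from the tables with a guaranteed error rate. Normality, constant variances and a model for the thresholds are not needed for validity. Once studies are large compared with $\log k$, these assumptions add no first-order power either. The logit form of the curve matters more, since dropping it raises the required study size to order $k/\log k$.

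The power results are asymptotic or have unspecified constants, and we have not evaluated them by simulation. Sparse tables produce censored observations, so the test may have little power in such reviews although its level is preserved. The tests of Theorem 4.2 establish rates and are not tuned for practice. The constants in the two exponential bounds are not matched.

The null hypotheses require symmetric accuracy, so a rejection may reflect skewness. A rejection also does not separate selective publication from other causes of small-study effects. As in the normal model, the summary curve describes variation between studies and need not be the curve traced by changing the cutoff within one study [20].

With $\lambda$ fixed at one, Theorem 3.1 also applies to two-arm trials. It then gives a finite-sample funnel test for log odds ratios that allows arbitrary trends in the mean log odds of the two arms.

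# Supplementary Materials

## A Proofs

Constants $c,C>0$ may change between occurrences. They do not depend on $k$, the group sizes or $\gamma$. The true curve is $\vartheta_0=(w_0,b_0)=(\lambda,\kappa)/(1+\lambda)$. We write
$$Z_i^*=(1-w_0)\eta_i,\qquad Z_i=w_0\varphi_i+b_0.$$

### A.1 Proposition 2.1 and Lemma 2.2

Under $H_0^*$, $\eta_i$ has the law of $g(\varphi_i)$. Under $P_\gamma$, it has the law of $\lambda\varphi_i+\kappa+\gamma x_i$. This proves Proposition 2.1.

For the lemma, condition on $\eta$ and put $\pi=\operatorname{expit}\eta$. The $m$ marks are independent Bernoulli($\pi$) variables. Extend the process beyond $T_m$ with further such marks. The positive and negative points are then independent Poisson processes with rates $\pi$ and $1-\pi$. Hence $T^+=G/\pi$ and $T^-=G'/(1-\pi)$, and
$$\log(T^-/T^+)=\eta+\log(G'/G).$$
If $T^-$ is not among the first $m$ points, then $T^->T_m$ and $T^+\le T_{2r-1}$. The other case is symmetric. This gives both assertions. ∎

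We call $\tilde\eta_i=\eta_i+e_{1i}$, $\tilde\varphi_i=\varphi_i+e_{0i}$ the *true completion*. The four noise variables of a study are mutually independent and independent of its logits.

The law $\mathcal L_r$ is symmetric, has variance $2\sum_{j\ge r}j^{-2}\le4/r$, and has moments of each order bounded uniformly in $r$. Chernoff bounds for gamma variables give
$$\Pr(|e|>1)\le Ce^{-cr},\qquad \Pr\{T_m/T_{2r-1}<m/(4r)\}\le Ce^{-cr}. \tag{A.1}$$
We call the second event a *bad clock*.

### A.2 Theorem 3.1

Use $\vartheta_0$ and the true completion. Before truncation, (2.2) equals
$$\bigl(Z_i^*+(1-w_0)e_{1i}+w_0e'_{0i},\ \ Z_i+(1-w_0)e'_{1i}+w_0e_{0i}\bigr).$$
The pair $(Z_i^*,Z_i)$ is exchangeable. The two noise terms are independent, identically distributed and independent of it. Thus the pairs $(U_i,V_i)$ are independent and exchangeable.

Condition on the unordered pairs. The coefficients $\hat a_0,\hat a_1$ are then fixed, and interchanging $U_i$ and $V_i$ changes the sign of each $D_{ji}$. By Hoeffding's inequality, admissibility fails with probability at most $4e^{-L^2/2}=\varepsilon$.

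The sign-flip probability in (2.3), evaluated at this curve and completion, is a valid $p$ value. If $p\le\alpha$, either admissibility fails or this probability is at most $\alpha-\varepsilon$. The union bound completes the proof, in the two-sided case as well. ∎

### A.3 Theorem 3.2 and Corollary 3.3

Let $r=\min r_{ji}$. The tuning gives $r/\log k\to\infty$, $M\to\infty$, $M/\ell\to0$, $M\le\log k$ and $L=O(\sqrt{\log M})$. By (A.1), with probability tending to one there is no bad clock and all $|e'_{ji}|\le1$. We work on this event.

Write $\|\cdot\|$ for the root mean square over studies. Steps 1–3 are under $P_0$, and order symbols are uniform over admissible curves and completions.

*Step 1: admissible curves converge to $\vartheta_0$.* Censoring implies $|\tilde\eta_i|\ge\ell$ or $|\tilde\varphi_i|\ge\ell$. The censored fraction is therefore $O_p(\ell^{-2})$. Since $\chi$ is 1-Lipschitz and bounded by $M$,
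$$\|U-\chi\{(1-w)\eta\}\|+\|V-\chi(w\varphi+b)\|=O_p(r^{-1/2}+M/\ell)=o_p(1).$$
As $M\to\infty$, it follows that $\|U-(1-w)\eta\|=o_p(1)$.

Admissibility makes the first two sample moments of $U$ and $V$ agree to $O(LM^2/\sqrt k)=o(1)$. In particular, $\|V\|=O_p(1)$. At least half of the $|\varphi_i|$ are at most $2\|\varphi\|$, so this forces $b=O_p(1)$. Hence $\|V-w\varphi-b\|=o_p(1)$.

The sample means and standard deviations of $(1-w)\eta$ and $w\varphi+b$ thus agree asymptotically. The ratio of the sample standard deviations of $\eta$ and $\varphi$ tends to $\lambda$. Therefore $\vartheta-\vartheta_0=o_p(1)$.

*Step 2: the rate of convergence.* On a fixed small neighbourhood of $\vartheta_0$, censored values are truncated to $\pm M$, because $M/\ell\to0$. All completions then give the same $U_i,V_i$ as the true one.

For $f_i(z)$ equal to $z$, $z^2/2$ or $x_iz$, put
$$S_f(\vartheta)=k^{-1}\sum_i\{f_i(U_i)-f_i(V_i)\}.$$
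This function is locally Lipschitz. Let $\Delta=(\Delta_w,\Delta_b)=\vartheta-\vartheta_0$. Along the segment from $\vartheta_0$ to $\vartheta$, its derivative is almost everywhere
$$k^{-1}\sum_i\Bigl[f_i'(U_i)\,1_{\{|U_i|<M\}}\,\Delta_w(e'_{0i}-\tilde\eta_i)-f_i'(V_i)\,1_{\{|V_i|<M\}}\{\Delta_w(\tilde\varphi_i-e'_{1i})+\Delta_b\}\Bigr].$$
We make four replacements in this expression. Their errors, divided by $|\Delta|$, are as follows.

- Removing the truncation costs $O_p(1/M)$, by bounded third moments.
- Removing the noise costs $O_p(r^{-1/2})$.
- Evaluating at $\vartheta_0$ costs $O_p(|\Delta|)$.
- Replacing averages by expectations costs $O_p(k^{-1/2})$.

Since $Z_i^*$ and $Z_i$ have the same law, integration gives
$$S_f(\vartheta)=S_f(\vartheta_0)-k^{-1}\sum_iE\{f_i'(Z_i)(\xi_0+\xi_1Z_i)\}+O_p\{|\Delta|(|\Delta|+M^{-1/2})\}, \tag{A.2}$$
where
$$\xi_0=\Delta_b-b_0\Delta_w/w_0,\qquad \xi_1=\Delta_w/\{w_0(1-w_0)\}. \tag{A.3}$$

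The terms of $S_f(\vartheta_0)$ are independent and have mean zero and bounded variance, so $S_f(\vartheta_0)=O_p(k^{-1/2})$. On the neighbourhood, $\|D_1\|$ and $\|D_2\|$ are $O_p(1)$. Admissibility therefore makes $S_z$ and $S_{z^2/2}$ of order $O_p(L/\sqrt k)$.

The average second-moment matrix of $(1,Z_i)$ is constant and nonsingular, and the map (A.3) is invertible. Step 1 and (A.2) give $|\Delta|=O_p(L/\sqrt k)$.

*Step 3: the $p$ value.* Let $a_0,a_1$ minimize $\sum_iE(x_i-a_0-a_1Z_i)^2$. The same replacements give $\hat a_j-a_j=O_p(M^{-1/2})$. Put
$$f_i^*(z)=(x_i-a_0)z-a_1z^2/2,\qquad D_i^0=f_i^*(Z_i^*)-f_i^*(Z_i).$$
By the normal equations, the linear term of (A.2) vanishes for $f^*$. Hence
$$k^{-1/2}\sum_iD_{3i}=\sqrt k\,S_{f^*}(\vartheta_0)+O_p(LM^{-1/2}+L^2k^{-1/2}).$$

At $\vartheta_0$ and the true completion, the differences $f_i^*(U_i)-f_i^*(V_i)-D_i^0$ are independent. They have mean zero by exchangeability, and their mean squares tend to zero uniformly in $i$. Thus
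$$k^{-1/2}\sum_iD_{3i}=k^{-1/2}\sum_iD_i^0+o_p(1).$$
Also $\|D_3-D^0\|=o_p(1)$ and $\max_i|D_{3i}|=O_p(M^2)=o_p(\sqrt k)$.

The admissible set is nonempty with probability at least $1-\varepsilon$, by Section A.2. The Berry–Esseen theorem for the random signs now gives
$$p=1-\Phi(T_0)+o_p(1),\qquad T_0=\frac{\sum_iD_i^0}{\sqrt k\,\varsigma},\qquad \varsigma^2=k^{-1}\sum_iE_0(D_i^0)^2. \tag{A.4}$$
The latent laws under $P_{h/\sqrt k}$ and $P_0$ are Gaussian shifts at bounded Mahalanobis distance. They are contiguous, so (A.4) also holds under $P_{h/\sqrt k}$.

*Step 4: the limiting power.* The statistic $T_0$ is invariant to a common rescaling of $Z_i^*$ and $Z_i$. Put $\eta_i'=\lambda\varphi_i+\kappa$ and $v=\sigma_\eta^2+\lambda^2\beta^2$. On this scale,
$$D_i^0=(\eta_i-\eta_i')\Bigl\{x_i-\frac{\lambda\beta}{v}\Bigl(\frac{\eta_i+\eta_i'}2-\mu_\eta\Bigr)\Bigr\}.$$
The two factors are independent. The first has mean $\gamma x_i$ and variance $2\sigma_\eta^2(1-\rho)$. The second has mean $x_i\sigma_\eta^2/v+O(\gamma)$ and variance $\lambda^2\beta^2\sigma_\eta^2(1+\rho)/(2v^2)$.

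It follows that $\varsigma=\tau\sigma_\eta^2/v$, and that the average mean of $D_i^0$ is $\gamma\sigma_\eta^2/v+O(\gamma^2)$. Lyapunov's theorem gives $T_0\Rightarrow N(h/\tau,1)$, which proves (3.1).

*Step 5: the power bound.* The latent normal regression is locally asymptotically normal. Write $\beta_\eta,\beta_\varphi$ for its two slopes, so that $\gamma=\beta_\eta-\lambda\beta_\varphi$. The inverse information per study is block diagonal between the mean and covariance parameters. It assigns variance $2\sigma_\eta^2(1-\rho)$ to $\beta_\eta-\lambda\beta_\varphi$ at fixed $\lambda$, and variance $1-\rho^2$ to $\log\lambda$. The efficient variance for $\gamma$ is therefore $\tau^2$.

The Neyman–Pearson lemma, applied against the nearest local null point in the information metric, bounds the limiting power by $\Phi(h/\tau-z_\alpha)$; see [21, Chapter 15]. The tables are a randomization of the logits, so the bound covers tests that use them. ∎

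*Proof of Corollary 3.3.* By Markov's inequality and Theorem 3.1,
$$\Pr(Q\le t)=\Pr\{\Pr(p\le t\mid\text{tables})\ge1-\delta\}\le t/(1-\delta).$$
Let $p'$ use an independent copy of the auxiliary randomization. Both $p$ and $p'$ satisfy (A.4), so $p-p'=o_p(1)$. Given the tables, they are independent, $\Pr(p'\ge Q)\ge\delta$ and $\Pr(p'\le Q)\ge1-\delta$. Hence $Q-p=o_p(1)$, and the power follows. ∎

### A.4 Theorem 4.1

Use the coordinates $(\eta_i,\eta_i')$, where $\eta_i'=\lambda\varphi_i+\kappa$. Under $P_0$ their density $f_i$ is symmetric. Under $P_\gamma$ the first coordinate is shifted by $\gamma x_i$.

*(i)* Put $\pi_1(z)=\operatorname{expit}z$ and $\pi_0(z)=\operatorname{expit}\{(z-\kappa)/\lambda\}$. The law of a table depends only on the moments $E\{\pi_1(\eta_i)^j\pi_0(\eta_i')^l\}$ with $0\le j,l\le N$. We match these by a symmetric perturbation of $f_i$.

First, let
$$F=\sum_{j=0}^Ns_j\pi_1^j+\sum_{l=1}^Nt_l\pi_0^l,$$
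where the largest coefficient has modulus one. We claim that
$$\int_0^1|F|\ge e^{-CN}. \tag{A.5}$$

The poles of $\pi_1$ have real part $0$, and those of $\pi_0$ have real part $\kappa\ne0$. Take a small circle $\Gamma_1$ around one pole of $\pi_1$. There $u=1/\pi_1$ is a local coordinate and $\pi_0$ is holomorphic. For $j\ge1$,
$$s_j=\frac1{2\pi\mathrm i}\oint_{\Gamma_1}Fu^{j-1}\,du.$$
We may assume that $|u|\le1$ on $\Gamma_1$, so $|s_j|\le C\sup_{\Gamma_1}|F|$. A circle $\Gamma_0$ around a pole of $\pi_0$ bounds the $t_l$ in the same way. The value $F(0)$ then bounds $s_0$. Thus $\sup|F|\ge c/N$ on the compact set $E=\Gamma_0\cup\Gamma_1\cup[0,1]$.

Fix a bounded connected open set $\Omega\supset E$ whose closure contains no pole. On it, $|F|$ and $|F'|$ are at most $e^{CN}$. The two-constants theorem gives $\nu\in(0,1)$, depending only on $\Omega$ and $E$, such that
$$\sup_E|F|\le\Bigl(\sup_{[0,1]}|F|\Bigr)^\nu\Bigl(\sup_\Omega|F|\Bigr)^{1-\nu}.$$
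Hence $\sup_{[0,1]}|F|\ge e^{-CN}$, and the bound on $F'$ gives (A.5).

By (A.5) and the Hahn–Banach theorem, each coefficient of $F$ is represented by integration against a function supported on $[0,1]$ and bounded by $e^{CN}$. Call these functions $A_j$ for $s_j$ and $B_l$ for $t_l$, and put $B_0=A_0$. For indices in $\{0,\dots,N\}$,
$$\int A_j\pi_1^{j'}=1_{\{j=j'\}},\qquad \int B_l\pi_0^{l'}=1_{\{l=l'\}},$$
$$\int A_j\pi_0^{l'}=1_{\{j=l'=0\}},\qquad \int B_l\pi_1^{j'}=1_{\{l=j'=0\}}.$$

Let $m_{jl}$ be the $(j,l)$ moment of study $i$ under $P_\gamma$ minus that under $P_0$. Then $m_{00}=0$ and $|m_{jl}|\le C|\gamma|$. Define
$$f_i^\circ(u,v)=f_i(u,v)+\sum_{j,l=0}^Nm_{jl}\{A_j(u)B_l(v)+B_l(u)A_j(v)\}.$$
This function is symmetric. By the displayed relations, it has integral one and exactly the moments of $P_\gamma$.

The perturbation is supported on $[0,1]^2$ and bounded by $|\gamma|e^{CN}$. On that square, $f_i\ge c$ uniformly in $i$. Thus $f_i^\circ\ge0$ when $|\gamma|\le e^{-C'N}$ with $C'$ large. Independent studies with these densities satisfy $H_0$.

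*(ii)* Assume $\gamma\ne0$ and put $\delta=8K|\gamma|$. Give study $i$ the lattice
$$\Lambda_i=\delta x_i/(4K)+\delta\mathbb Z.$$
Draw $(W_i,W_i')$ from $\Lambda_i^2$ with probabilities proportional to $f_i$. Set $\eta_i=W_i+\gamma x_i$ and $\eta_i'=W_i'$.

Let $\psi$ be the continuous $\delta$-periodic function that equals $4Kv/\delta$ for $v\in[-\delta/4,\delta/4]$ and is linear on $[\delta/4,3\delta/4]$. Then $\psi=x_i$ on $\Lambda_i$. The function $g_0(v)=v+\gamma\psi(v)$ has slopes in $[1/2,3/2]$, and
$$(\eta_i,g_0(\eta_i'))=(W_i+\gamma x_i,\ W_i'+\gamma x_i).$$
This pair is exchangeable, so $H_0^*$ holds with $g(\varphi)=g_0(\lambda\varphi+\kappa)$.

Fix a table. Let $J(u,v)$ be $f_i(u,v)$ times the probability of that table at $(\eta_i,\eta_i')=(u+\gamma x_i,v)$. Its probability under $P_\gamma$ is $\int J$. Its probability under our null is proportional to $\delta^2\sum_{\Lambda_i^2}J$.

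For real $z$ and $|t|\le1$,
$$|1+e^{z+\mathrm it}|\ge(1+e^z)\cos(t/2)\ge(1+e^z)e^{-t^2/4}.$$
Shifting either or both arguments of $J$ by $\pm\mathrm it$, with $0<t\le\min(1,\lambda)$, therefore multiplies its modulus by at most $Ce^{CNt^2}$. Moving the contours in its Fourier transform gives, for $m\in\mathbb Z^2$,
$$|\hat J(2\pi m/\delta)|\le C\exp(CNt^2-2\pi t|m|_1/\delta)\int J.$$

Choose $t=c_1\min\{1,1/(N\delta)\}$, with $c_1$ so small that $CNt^2\le\pi t/\delta$. Since $N\ge\log k$, a sufficiently small constant in the bound on $|\gamma|$ gives $t/\delta\ge2\log k$. Poisson summation yields
$$\Bigl|\delta^2\sum_{\Lambda_i^2}J-\int J\Bigr|\le C\sum_{m\ne0}e^{-\pi t|m|_1/\delta}\int J\le Ck^{-2}\int J.$$
Summing over tables and normalizing bounds the total variation distance for one study by $Ck^{-2}$. Summing over studies gives $C/k$. ∎

### A.5 Theorem 4.2

We first construct one-sided estimators of an indicator. The construction combines band-limited majorants [22] with the inversion of a convolution transform [23].

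**Lemma A.1.** *Let $e\sim\mathcal L_r$ and $\omega>0$, and put $A=Ce^{C\omega^2/r}$ for a suitable absolute constant $C$. There are continuous functions $\Psi_\pm$ such that, for all $y$,*
$$0\le\pm\{E\Psi_\pm(y+e)-1_{\{y>0\}}\}\le\frac{C}{1+\omega^2y^2},\qquad |\Psi_\pm(y)-1_{\{y>0\}}|\le\frac{A}{1+\omega^2y^2}.$$

*Proof.* Let $f$ be the probability density proportional to $(\sin y/y)^4$, and put
$$B_\pm(y)=\int_{-\infty}^yf\ \pm\ C_0\Bigl\{\frac{\sin^2y}{y^2}+\frac{\cos^2y}{(y-\pi/2)^2}\Bigr\}.$$
The expression in braces is at least $(|y|+\pi/2)^{-2}$. For large $C_0$, therefore,
$$0\le\pm\{B_\pm(y)-1_{\{y>0\}}\}\le C/(1+y^2).$$
The derivatives $B_\pm'$ are entire and satisfy $|B_\pm'(y+\mathrm it)|\le Ce^{4|t|}/(1+y^2)$. Cauchy's estimate on a circle of radius $m$ gives $|B_\pm^{(m)}(y)|\le C^m/(1+y^2)$ for $m\ge1$.

The characteristic function of $e$ is $|\Gamma(r+\mathrm it)/\Gamma(r)|^2$. Its reciprocal is
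$$\prod_{j\ge r}(1+t^2/j^2)=\sum_{m\ge0}q_mt^{2m},\qquad q_0=1,\quad 0\le q_m\le(2/r)^m/m!.$$
Define
$$\Psi_\pm(y)=\sum_{m\ge0}(-\omega^2)^mq_mB_\pm^{(2m)}(\omega y).$$
The derivative bounds give absolute convergence and the second assertion. The derivatives of $E\Psi_\pm(y+e)$ and $B_\pm(\omega y)$ are integrable and have the same Fourier transform. Both functions vanish at $-\infty$, so they are equal. This gives the first assertion. ∎

We also use the empirical Bernstein bound [24]. Let $Y_1,\dots,Y_m$ be independent, not necessarily identically distributed, with values in an interval of length $R$. Let $s^2$ be their sample variance. With probability at least $1-\alpha$,
$$E\bar Y\ge\bar Y-s\sqrt{\frac{2\log(2/\alpha)}m}-\frac{7R\log(2/\alpha)}{3(m-1)}. \tag{A.6}$$

By enlarging $C$ in the theorem, we may assume that $n$ and $k$ exceed any fixed constant; otherwise the tests never reject. All order symbols below are uniform over the designs and baselines in the statement.

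*(ii) Construction.* Fix a small $\delta_0>0$ and put $\ell=\log\{1/(4\delta_0)\}$. Use $r=\lfloor\delta_0\min(n,k)\rfloor$ in every group. Take $\omega=c(r\log r)^{1/2}$, with $c$ so small that $A\le C\omega^{1/2}$.

Let $\hat t$ and $\hat u$ be the sample medians in $G_0$ of the finite endpoints of $I_{1i}$ and $I_{0i}$, respectively. For $i\in G_+$ put
$$Y_i=\inf_{y\in I_{1i}}\Psi_-(y-\hat t)-\sup_{z\in I_{0i}}\Psi_+(z-\hat u).$$
For $i\in G_-$ put
$$Y_i=\inf_{z\in I_{0i}}\Psi_-(z-\hat u)-\sup_{y\in I_{1i}}\Psi_+(y-\hat t).$$
These variables are bounded by $CA$. Reject if the lower bound (A.6) is positive in both groups.

*Level.* Condition on the data from $G_0$. Lemmas 2.2 and A.1 give
$$EY_i\le\pm\{\Pr(\eta_i>\hat t)-\Pr(\varphi_i>\hat u)\},\qquad i\in G_\pm. \tag{A.7}$$
Under $H_0^*$, $\eta_i$ has the law of $g(\varphi_i)$. If $\hat t\ge g(\hat u)$, all the means in $G_+$ are nonpositive. Otherwise all the means in $G_-$ are nonpositive. In either case rejection has probability at most $\alpha$.

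*Power.* Let $t_0,u_0$ be the medians of the pooled laws of $\eta_i,\varphi_i$ in $G_0$. They are bounded, and we choose $\delta_0$ so that $|t_0|,|u_0|\le\ell-2$.

The latent densities are bounded and Lipschitz, and bounded below on compact sets. Symmetric noise therefore changes their distribution functions by $O(1/r)$. Censoring affects indicators at points of $(-\ell,\ell)$ only when a clock is bad. Chebyshev's inequality gives
$$|\hat t-t_0|+|\hat u-u_0|=O_p(k^{-1/2}+1/r).$$

Since $\eta_i$ has the law of $\lambda\varphi_i+\kappa+\gamma x_i$,
$$\gamma\min_{G_0}x_i\le t_0-\lambda u_0-\kappa\le\gamma\max_{G_0}x_i.$$
By (4.1), the right side of (A.7), evaluated at $(t_0,u_0)$, is at least $c\gamma$ in both outer groups.

Suppose that $|\hat t|,|\hat u|\le\ell-1$. The gap in (A.7) has three sources.

- The one-sided approximation contributes $O(1/\omega)$, because the latent densities are bounded.
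- Censoring without a bad clock contributes $O(A/\omega^2)$. The half-line then lies on one side of the reference point, at distance at least one.
- Bad clocks contribute $O(Ae^{-cr})$.

Their sum is $O(1/\omega)$. The true completions also have bounded densities, so
$$EY_i^2\le C(1+A^2/\omega+A^2e^{-cr})\le C.$$
Finally, $A/k=O(k^{-1/2})$. Both lower bounds (A.6) are therefore at least
$$c\gamma-O_p(k^{-1/2}+1/\omega).$$
Since $1/\omega\le C\{k^{-1/2}+(n\log n)^{-1/2}\}$, part (ii) follows.

*(i) Construction and level.* Because $H_0\subset H_0^*$, we may reject whenever the test of part (ii) rejects at level $\alpha/2$. That handles $\gamma\ge\gamma_0$ for any fixed $\gamma_0>0$, once $n$ and $k$ are large. It remains to give a test of level $\alpha/2$ for small $\gamma$.

Use $r=\lfloor\delta_0n\rfloor$ and define $U_i,V_i$ by (2.2) without truncation. Call $\vartheta$ *acceptable* if, for some completion, the empirical distribution functions of $U$ and $V$ differ by at most $C_1k^{-1/2}$ within each of $G_-$ and $G_+$. Reject if no $\vartheta$ is acceptable.

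For the true completion, the events $\{U_i\le t\}$ and $\{V_i\le t\}$ are half-planes in $(\tilde\eta_i,e'_{0i})$ and $(\tilde\varphi_i,e'_{1i})$. The Vapnik–Chervonenkis maximal inequality applies to independent observations with differing laws. It bounds the expected supremum over $(t,\vartheta)$ of the centred empirical distribution functions by $Ck^{-1/2}$, whatever those laws are. Under $H_0$, $U_i$ and $V_i$ have the same law at $\vartheta_0$. Markov's inequality gives level $\alpha/2$ for large $C_1$.

*Localization.* Under $P_\gamma$, the censored fraction is at most $C\ell^{-2}+Ce^{-cr}+O_p(k^{-1/2})$. The noise has variance $O(1/r)$. Let $q$ be either quartile of the pooled law of $\varphi_i$ in $G_+$. Comparing the empirical quartiles of $U$ and $V$ shows that, with probability as close to one as required, every acceptable $\vartheta$ satisfies
$$|(1-w)(\lambda q+\kappa)-wq-b|\le\epsilon_1.$$
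Here $\epsilon_1$ is arbitrarily small when $\delta_0,\gamma_0$ are small and $n,k$ are large. The two quartiles are bounded and uniformly separated. Hence $|\vartheta-\vartheta_0|\le C\epsilon_1$.

*Power.* For $G\in\{G_-,G_+\}$ and $t\in\{0,1\}$, use the true completion to define
$$R_{G,t}(\vartheta,\gamma)=|G|^{-1}\sum_{i\in G}\{P_\gamma(U_i\le t)-P_\gamma(V_i\le t)\}.$$
Near $\vartheta_0$, and for large $\ell$, the completion affects these indicators only when a clock is bad or some $|e'_{ji}|>1$ in that study. By (A.1), every acceptable $\vartheta$ therefore satisfies
$$|R_{G,t}(\vartheta,\gamma)|=O_p(k^{-1/2}+e^{-cr}). \tag{A.8}$$

The matched noise gives $R_{G,t}(\vartheta_0,0)=0$ exactly. Each $R_{G,t}$ is an average of normal distribution functions over the noise, and has bounded second derivatives near this point. Its first derivative there is within $O(r^{-1/2})$ of the noise-free derivative
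$$(\Delta,\gamma)\longmapsto|G|^{-1}\sum_{i\in G}\phi_i(t)\{\xi_0+\xi_1t-(1-w_0)\gamma x_i\}.$$
Here $\phi_i$ is the density of $Z_i$, and $\xi_0,\xi_1$ are as in (A.3).

The values $\phi_i(t)$ are bounded above and below. Divide each of the four expressions by the corresponding average of $\phi_i(t)$. The resulting weighted means of $x_i$ in the two groups differ by at least $2d$. Subtracting the two groups therefore recovers $\gamma$, and the two values of $t$ then recover $\xi_0$ and $\xi_1$. The linear map thus has a uniformly bounded left inverse.

For $\epsilon_1,\gamma_0$ small and $r$ large, it follows that
$$\max_{G,t}|R_{G,t}(\vartheta,\gamma)|\ge c(|\vartheta-\vartheta_0|+\gamma).$$
Together with (A.8), this excludes every $\vartheta$ with probability at least $1-\alpha$ when $\gamma\ge C(k^{-1/2}+e^{-cn})$ and $C$ is large. ∎
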